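\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\objr}{{\blacktriangleright}}
\newcommand{\objl}{{\blacktriangleleft}}
\newcommand{\del}{{!}}
\newcommand{\unit}{{?}}
\newcommand{\meet}{{\wedge}}
\newcommand{\join}{{\vee}}
\newcommand{\poi}{\mathbin{;}}
\newcommand{\Lan}{\mathcal{L}}
\newcommand{\leqK}{\leq_{\mathrm{KDA}}}

\begin{document}

\title{A Short Completeness Proof for Kleene Diagram Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

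\begin{abstract}
Piedeleu and Zanasi showed that a finite theory of string diagrams
axiomatises language inclusion of finite-state automata. We give a short
proof of their theorem, for diagrams of arbitrary type. Every
automaton-diagram is a matrix inside a feedback loop, and every inclusion is
derived by sliding two Boolean matrices around that loop. The proof uses
neither minimisation nor the Kleene star. We also repair the soundness
argument, since one of the axioms fails in the language model.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The identities between regular expressions have no finite equational
basis~\cite{Red64}. Complete systems for them rely on infinitely many
equations~\cite{Kro91} or on inference rules such as induction~\cite{Koz94}.
Piedeleu and Zanasi~\cite{PZ23} showed that this obstacle disappears when
automata are written as string diagrams. Their theory, Kleene Diagram Algebra
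(KDA), consists of finitely many inequalities over a finite alphabet, and it
derives exactly the valid inclusions between automata.

Their proof brings diagrams to a canonical form. It establishes four
distributivity laws for diagrams with loops, and uses them to pass from
inequalities to equalities and from many inputs and outputs to one of each. It
then rewrites a diagram in the shape $e\poi d^*\poi f$, derives a bisimulation
rule for the star, and replays Brzozowski's minimisation algorithm inside the
calculus. The uniqueness of the minimal automaton concludes the argument.

In this paper we show that no canonical form is needed. Write $\Tr M$ for a
matrix $M$ with its state wires fed back. Suppose that a Boolean matrix $R$,
acting on the state wires, satisfies $MR\leq RN$. The axioms give $R$ a right
adjoint $R^+$, and so
\begin{equation}\label{eq:idea}
\Tr M\;\leq\;\Tr(MRR^+)\;\leq\;\Tr(RNR^+)\;=\;\Tr(R^+RN)\;\leq\;\Tr N .
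\end{equation}
Completeness follows from one use of this calculation and one use of its
mirror image, with a subset automaton in between.

This removes most of the original argument. First, \eqref{eq:idea} concerns
inequalities and ignores the external wires, so the two reductions and the
distributivity laws behind them are unnecessary. Secondly, its middle equality
just moves a box along a wire, so the star and its laws never appear. Finally,
a deterministic automaton simulates every automaton whose language it
contains. We can therefore pass from the subset automaton of one diagram
straight to the other diagram, without reversing or minimising anything.

Two further facts come out of the proof. Of the 51 labelled axioms, 30
suffice. Also, one of the other 21 is false in the language model, so soundness
cannot be checked there axiom by axiom. We obtain it from a second model, the
subsets of the free group.

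The ingredients have precedents. Inserting and cancelling the adjoint of a
Boolean matrix is the idea behind the bisimulation rule of~\cite{PZ23}.
Witnessing an inclusion by a forward and a backward simulation is a classical
technique in verification~\cite{LV95}. Our contribution is to combine the two
at the level of the feedback loop. We assume no result of~\cite{PZ23}, and
from elsewhere only standard facts on compact closed categories and
biproducts, stated where they are used. Section~\ref{sec:discussion} compares
the proof with earlier work in more detail.

\section{Syntax and semantics}\label{sec:syntax}

We recall the definitions of~\cite{PZ23}, using terms in place of pictures.

\subsection*{Syntax}
Let $\Sigma$ be an alphabet. \emph{Diagrams} are the morphisms of the free
strict symmetric monoidal category on two objects $\objr,\objl$ and the
generators in the table below. We write $n$ for $\objr^n$ and $\oplus$ for the
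monoidal product. Composition goes from left to right and is written $f\poi g$
or $fg$.
\[
\begin{array}{ll@{\qquad\qquad}ll}
\Delta\colon 1\to2 & L\subseteq K_1\cap K_2
  & \meet\colon 2\to1 & L_1\cap L_2\subseteq K\\
\del\colon 1\to0 & \text{true}
  & \top\colon 0\to1 & K=G\\
\nabla\colon 2\to1 & L_1\cup L_2\subseteq K
  & \join\colon 1\to2 & L\subseteq K_1\cup K_2\\
\unit\colon 0\to1 & \text{true}
  & \bot\colon 1\to0 & L=\varnothing\\[1ex]
\mathsf{cup}\colon 0\to\objl\,\objr & K_1\subseteq K_2
  & \mathsf{cap}\colon \objl\,\objr\to0 & L_2\subseteq L_1\\
a\colon 1\to1\quad(a\in\Sigma) & La\subseteq K
\end{array}
\]
The nodes $\Delta,\del,\nabla,\unit$ are called \emph{black}, and
$\meet,\top,\join,\bot$ are called \emph{white}. An \emph{automaton-diagram}
is a diagram without white nodes. For $f\colon k+m\to k+n$, the \emph{trace}
$\Tr^k f\colon m\to n$ joins the first $k$ outputs of $f$ to its first $k$
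inputs by cups and caps. We omit $k$ when it is clear.

\subsection*{Semantics}
Let $G$ be a monoid containing $\Sigma^*$ as a submonoid. Interpret $\objr$ as
the poset $(2^G,\subseteq)$ and $\objl$ as its opposite. A diagram $d$ denotes
a relation $\sem d_G$, closed downwards on the left and upwards on the right.
The table gives the condition under which a generator relates the tuple $L$ on
its left to the tuple $K$ on its right. Identities denote the order, and
symmetries the order followed by a swap. Composition is relational
composition, and $\oplus$ is the Cartesian product. It follows that
\begin{equation}\label{eq:trace-sem}
\sem{\Tr f}_G=\bigl\{(L,K)\mid \exists X.\ ((X,L),(X,K))\in\sem f_G\bigr\}.
\end{equation}
The semantics of~\cite{PZ23} is $\sem d:=\sem d_{\Sigma^*}$. The only other
case we need is that of the free group on $\Sigma$.

\section{Inequational theory}\label{sec:theory}

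An equation stands for two inequalities. We write $f\dashv g$ for the pair of
inequalities $\id\leq f\poi g$ and $g\poi f\leq\id$, and call $f$ a \emph{left
adjoint} of $g$ and $g$ a \emph{right adjoint} of $f$. The diagrams
$\Delta_n\colon n\to 2n$ and $\nabla_n\colon 2n\to n$ copy and merge $n$ wires
in parallel. The axioms of KDA, with their labels from~\cite[Figure~1]{PZ23},
are as follows.
\begin{itemize}
\item[(A)] The cup and cap satisfy the snake equations (A1), (A2), which make
$\objl$ dual to $\objr$. Also, $\Tr^1\id_1=\id_0$ (A3).
\item[(B)] $(\Delta,\del,\nabla,\unit)$ is a commutative and cocommutative
bimonoid (B1)--(B9), (B11). Also, $\Delta\poi\nabla=\id_1$ (B10) and
$\Tr^1(\nabla\poi\Delta)=\id_1$ (B12).
\item[(C)] $(\meet,\top)$ is a commutative monoid and $(\join,\bot)$ is a
cocommutative comonoid.
\item[(D)] The bimonoid laws hold for $(\Delta,\del,\meet,\top)$ and for
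$(\join,\bot,\nabla,\unit)$.
\item[(E)] There are four lax distributive laws (E1), (E2), (E4), (E5):
\begin{align*}
\nabla_2\poi\meet&\leq(\meet\oplus\meet)\poi\nabla, &
(\unit\oplus\unit)\poi\meet&\leq\unit,\\
\join\poi\Delta_2&\leq\Delta\poi(\join\oplus\join), &
\join\poi(\del\oplus\del)&\leq\del.
\end{align*}
Axioms (E6)--(E13) state that $a^{\oplus m}\poi g=g\poi a^{\oplus n}$ for each
letter $a$, where $g\colon m\to n$ is
$\Delta,\del,\meet,\top,\nabla,\unit,\join,\bot$ respectively.
\item[(F)] $\meet\dashv\Delta\dashv\nabla\dashv\join$ and
$\top\dashv\del\dashv\unit\dashv\bot$.
\end{itemize}
Let $\leqK$ be the least preorder that contains these axioms and is compatible
with $\poi$ and $\oplus$. The \emph{core} axioms are (A1), (A2), (E6), (E7),
(E10), (E11) and the blocks (B) and (F). From now on, $\leq$ and $=$ between
diagrams mean derivability from the core axioms.

\begin{thm}[Soundness and completeness]\label{thm:main}
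For automata-diagrams $d,d'$ of the same type, the following are equivalent:
\[
\textup{(1)}\ \ \sem d\subseteq\sem{d'};\qquad\quad
\textup{(2)}\ \ d\leq d';\qquad\quad
\textup{(3)}\ \ d\leqK d'.
\]
\end{thm}

The equivalence of (1) and (3) is the main theorem
of~\cite[Theorem~3.3]{PZ23}.

\begin{rem}
The implication from (3) to (1) is justified in~\cite{PZ23} by the validity of
every axiom under $\sem{\cdot}$. However, (E9) reads $\top=\top\poi a$, and
the language $\Sigma^*a$ satisfies its right-hand side but not its left-hand
side. This is why we allow $G$ to vary.
\end{rem}

\begin{lem}\label{lem:sound}
The core axioms hold under $\sem{\cdot}_G$ for every $G$. If $G$ is a group,
all the axioms hold.
\end{lem}
\begin{proof}
Block (A) and axiom (B12) are immediate from the table
and~\eqref{eq:trace-sem}. For a monotone map $h$, put
$h_*=\{(x,y)\mid h(x)\leq y\}$ and $h^*=\{(x,y)\mid x\leq h(y)\}$. Both
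operations respect products, the first preserves composition and the second
reverses it, and $h_*\dashv h^*$. The nodes denote the following relations.
\[
\begin{array}{c|cccccc}
h   & \cap   & \text{copy} & \cup   & G    & \text{discard} & \varnothing\\
\hline
h_* & \meet  & \Delta      & \nabla & \top & \del           & \unit\\
h^* & \Delta & \nabla      & \join  & \del & \unit          & \bot
\end{array}
\]
The columns give (F). Each remaining axiom takes its nodes from a single row,
and so compares two monotone maps. Those without letters become the
semilattice laws for $\cup$ and $\cap$, the laws of copying and discarding,
and, for (E1) and (E4), the inclusion
$(X\cap Y)\cup(X'\cap Y')\subseteq(X\cup X')\cap(Y\cup Y')$.

A letter $a$ denotes $(X\mapsto Xa)_*$. This map commutes with copying,
discarding, $\cup$ and $\varnothing$, which gives (E6), (E7), (E10) and (E11).
If $G$ is a group, the map is an automorphism of the lattice $2^G$, and $a$
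also denotes $(X\mapsto Xa^{-1})^*$. This gives (E8), (E9), (E12) and (E13).
\end{proof}

By (A1) and (A2), diagrams form a compact closed category. The coherence
theorem for such categories~\cite{KL80,Sel11} says that two terms are equal
whenever they have the same boxes, the same connections between ports and the
same number of closed wires. In particular, the symmetry $\sigma\colon2\to2$
has trace $\id_1$, boxes on the external wires can be moved out of a trace,
and any diagram $g$ can be slid around a loop:
\begin{equation}\label{eq:slide}
\Tr\bigl(f\poi(g\oplus\id)\bigr)=\Tr\bigl((g\oplus\id)\poi f\bigr).
\end{equation}

\section{Encoding matrices and automata}\label{sec:encoding}

This section shows that the automata-diagrams $m\to n$ are the traces of
transition matrices, and computes their semantics.

\subsection{From matrices to string diagrams}

A \emph{matrix} $m\to n$ is an $m\times n$ matrix over the semiring of finite
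languages, in which $+$ is union, $0=\varnothing$ and $1=\{\varepsilon\}$. It
is \emph{Boolean} if its entries are $0$ or $1$, and we then also read it as a
relation. Products and block-diagonal sums generate all matrices from the
permutation matrices and five \emph{basic} ones: $(1\ 1)$, the $1\times0$
matrix, their two transposes, and $(\{a\})$. The first four suffice for
Boolean matrices.

\begin{lem}\label{lem:matrices}
Matrices can be read as diagrams in such a way that product is $\poi$,
block-diagonal sum is $\oplus$, permutation matrices are permutations of
wires, and the basic matrices are $\Delta,\del,\nabla,\unit,a$. If
$M\supseteq N$ entrywise, then $M\leq N$.
\end{lem}
\begin{proof}
Let $\mathcal C$ be the symmetric monoidal category of diagrams generated by
the black nodes and the letters, taken up to $=$. Each object carries a
commutative monoid and a cocommutative comonoid, defined wire by wire. By (B),
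(E6), (E7), (E10) and (E11), each generator of $\mathcal C$ is a homomorphism
for both structures, and hence so is each morphism. By Fox's
theorem~\cite{Fox76} and its dual, these conditions make $\oplus$ a biproduct
in $\mathcal C$.

As in any category with finite biproducts~\cite[Chapter~I]{Mit65}, the
morphisms $m\to n$ are then the $m\times n$ matrices over the semiring
$\mathcal C(1,1)$, with the usual matrix operations and with
$f+g=\Delta_m\poi(f\oplus g)\poi\nabla_n$. This semiring is idempotent
by (B10). Finite languages form the free idempotent semiring on $\Sigma$, so
$\{a\}\mapsto a$ extends to a homomorphism into $\mathcal C(1,1)$. We apply it
entrywise.

Finally, $\del\dashv\unit$ gives $\id\leq\del\poi\unit=0$ on each wire, so
$M\leq0M=0$. If $M\supseteq N$, then $M=N+M\leq N+0=N$.
\end{proof}

The order is reversed because a larger matrix imposes more constraints.

\subsection{From automata to string diagrams}

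\begin{defi}
An \emph{automaton} with $k$ states, $m$ inputs and $n$ outputs is a matrix
$M\colon k+m\to k+n$ whose first $k$ columns contain only sets of letters and
whose last $n$ columns are Boolean.
\end{defi}

States, inputs and outputs are regarded as disjoint sets of vertices. The rows
of $M$ are indexed by states and inputs, and the columns by states and
outputs. There is an edge $u\xrightarrow{x}v$ for each $x\in M_{uv}$. Thus
edges into states carry letters, and edges into outputs carry $\varepsilon$.
For a row $u$, let
\[
\Lan_M(u)=\{(w,j)\mid\text{some path from $u$ to the output $j$ spells $w$}\}.
\]
The diagram of the automaton is $\Tr^k M\colon m\to n$.

\begin{prop}\label{prop:semantics}
Let $M,N$ be automata with the same inputs and outputs. For every $G$, we have
$\sem{\Tr M}_G\subseteq\sem{\Tr N}_G$ if and only if
\begin{equation}\label{eq:inclusion}
\Lan_N(i)\subseteq\Lan_M(i)\quad\text{for every input $i$.}
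\end{equation}
\end{prop}
\begin{proof}
Any matrix $A$ denotes the relation $\{(X,Y)\mid XA\subseteq Y\}$ on row
vectors: this holds for basic and permutation matrices, and is preserved by
$\poi$ and $\oplus$. Place $L$ on the inputs of $M$ and $K$ on its outputs.
By~\eqref{eq:trace-sem}, $(L,K)\in\sem{\Tr M}_G$ exactly when this extends to
an assignment of sets $X_u$ to all vertices with $X_ux\subseteq X_v$ for every
edge $u\xrightarrow{x}v$. That is equivalent to
\[
L_iw\subseteq K_j\quad\text{for every input $i$ and every $(w,j)\in\Lan_M(i)$.}
\]
In one direction, chain the inclusions along a path. In the other, let $X_p$
be the union of the sets $L_iw$ over all paths from an input $i$ to the state
$p$, where $w$ is the word spelt by the path.

The same description applies to $N$, so~\eqref{eq:inclusion} implies
$\sem{\Tr M}_G\subseteq\sem{\Tr N}_G$. Conversely, fix $i$. Take
$L_i=\{\varepsilon\}$, all other components of $L$ empty, and
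$K_j=\{w\mid(w,j)\in\Lan_M(i)\}$. Then $(L,K)$ lies in $\sem{\Tr M}_G$, and it
lies in $\sem{\Tr N}_G$ only if $\Lan_N(i)\subseteq\Lan_M(i)$.
\end{proof}

\subsection{From string diagrams to automata}

\begin{prop}\label{prop:form}
Every automaton-diagram $d\colon m\to n$ equals $\Tr M$ for some automaton $M$.
\end{prop}
\begin{proof}
Regard each black node and each letter in $d$ as a box, and put an identity
box on each closed wire. Let $H\colon l\to k$ be the monoidal product of all
the boxes. Each wire leads from an output of a box or an input of $d$ to an
input of a box or an output of $d$. The wires thus define a permutation
$\pi\colon k+m\to l+n$, and by coherence $d=\Tr^kM$ for the matrix
$M=\pi\poi(H\oplus\id_n)$. This matrix has the following property: its last
$n$ columns are Boolean, and each other column is Boolean or contains only
sets of letters.

If $M$ is not yet an automaton, one of its first $k$ columns is Boolean. After
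permuting the traced wires, we may assume that it is the first. Splitting off
the first row and column gives
\[
M=\begin{pmatrix}e&B\\C&E\end{pmatrix}
 =\Bigl(\id_1\oplus\begin{pmatrix}C&\id\end{pmatrix}\Bigr)\poi(J\oplus E)\poi
  \Bigl(\id_1\oplus\begin{pmatrix}B\\ \id\end{pmatrix}\Bigr),
\qquad J=\begin{pmatrix}e&1\\1&0\end{pmatrix},
\]
with $e$ and $C$ Boolean. Since $\nabla\poi\Delta\supseteq J\supseteq\sigma$,
axiom (B12) and Lemma~\ref{lem:matrices} give
\[
\id_1=\Tr^1(\nabla\poi\Delta)\leq\Tr^1J\leq\Tr^1\sigma=\id_1 .
\]
Hence $\Tr^1M=CB+E$, and $d=\Tr^{k-1}(CB+E)$. As $C$ is Boolean, each entry of
$CB+E$ is a union of entries from the corresponding column of $M$. So $CB+E$
has the same property as $M$, and we conclude by induction on $k$.
\end{proof}

\section{Completeness and simulation}\label{sec:completeness}

It remains to turn the language inclusion~\eqref{eq:inclusion} into a
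derivation. We first derive two simulation rules, and then apply each of them
once.

\subsection{Sliding a simulation around the loop}

We write $\overline R$ for $R\oplus\id$, where the identity is on the external
wires.

\begin{lem}[Simulation]\label{lem:simulation}
Let $A\colon k+m\to k+n$ and $B\colon l+m\to l+n$ be diagrams, and let
$R\colon k\to l$ be a Boolean matrix.
\begin{itemize}
\item[(i)] If $A\overline R\leq\overline RB$, then $\Tr A\leq\Tr B$.
\item[(ii)] If $\overline RB\leq A\overline R$, then $\Tr B\leq\Tr A$.
\end{itemize}
\end{lem}
\begin{proof}
Each black node has a left and a right adjoint by (F), and a permutation has
its inverse as both. If $f\dashv g$ and $f'\dashv g'$, then
$f\poi f'\dashv g'\poi g$ and $f\oplus f'\dashv g\oplus g'$. Hence there are
diagrams $R^-\dashv R\dashv R^+$. In case (i),
\[
\Tr A\leq\Tr\bigl(A\,\overline R\,\overline{R^+}\bigr)
     \leq\Tr\bigl(\overline R\,B\,\overline{R^+}\bigr)
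     =\Tr\bigl(\overline{R^+}\,\overline R\,B\bigr)\leq\Tr B,
\]
and in case (ii),
\[
\Tr B\leq\Tr\bigl(\overline{R^-}\,\overline R\,B\bigr)
     \leq\Tr\bigl(\overline{R^-}\,A\,\overline R\bigr)
     =\Tr\bigl(A\,\overline R\,\overline{R^-}\bigr)\leq\Tr A.
\]
In each line the outer steps are the two halves of an adjunction, the second
step is the hypothesis, and the equality is~\eqref{eq:slide}.
\end{proof}

No other step of the completeness proof involves the white nodes.

\subsection{Subset construction and completeness}

\begin{prop}\label{prop:complete}
If the automata $M,N$ satisfy~\eqref{eq:inclusion}, then $\Tr M\leq\Tr N$.
\end{prop}
\begin{proof}
For a set $S$ of rows of $M$, let $\Lan_M(S)=\bigcup_{u\in S}\Lan_M(u)$, and
let $S_a$ be the set of states reached from $S$ by an $a$-edge. Define an
automaton $D$ with the same inputs and outputs as $M$, whose states are the
sets of states of $M$. We identify the input $i$ of $D$ with $\{i\}$, so that
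every row of $D$ is a set $S$ of rows of $M$. The edges of $D$ are
\[
S\xrightarrow{a}S_a\ \text{ for each letter $a$ occurring in $M$ or $N$},
\qquad
S\xrightarrow{\varepsilon}j\ \text{ if }(\varepsilon,j)\in\Lan_M(S).
\]
Relate the states $S$ of $D$ to the states $p$ of $M$ and $q$ of $N$ by the
Boolean matrices
\[
S\mathrel Up\iff p\in S,\qquad\qquad
S\mathrel Vq\iff\Lan_N(q)\subseteq\Lan_M(S).
\]

We have $\overline UM=D\overline U$, because row $S$ of either side is the
union of the rows of $M$ indexed by $S$. So $\Tr M\leq\Tr D$ by
Lemma~\ref{lem:simulation}(ii).

Next we check that $D\overline V\supseteq\overline VN$. Suppose that
$S\mathrel{\overline V}u$ and that $u\xrightarrow{x}v$ in $N$. Then
$\Lan_N(u)\subseteq\Lan_M(S)$, by the definition of $V$ if $u$ is a state, and
by~\eqref{eq:inclusion} if $u$ is an input.
\begin{itemize}
\item If $v$ is an output, then $x=\varepsilon$ and
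$(\varepsilon,v)\in\Lan_M(S)$. So $S\xrightarrow{x}v$ in $D$, and
$v\mathrel{\overline V}v$.
\item If $v$ is a state, then $x$ is a letter. For $(w,j)\in\Lan_N(v)$ we get
$(xw,j)\in\Lan_M(S)$, and hence $(w,j)\in\Lan_M(S_x)$. So
$S\xrightarrow{x}S_x$ in $D$, and $S_x\mathrel{\overline V}v$.
\end{itemize}
In both cases $x\in(D\overline V)_{Sv}$, as required. Therefore
$D\overline V\leq\overline VN$ by Lemma~\ref{lem:matrices}, and
$\Tr D\leq\Tr N$ by Lemma~\ref{lem:simulation}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use cups and caps to bend every external $\objl$-wire of $d$ and $d'$ to the
opposite side. This operation is monotone, and by (A1) and (A2) it has a
monotone inverse, so it changes none of the three conditions. We may thus
assume that $d,d'\colon m\to n$.

Proposition~\ref{prop:form} gives automata $M,N$ with $d=\Tr M$ and
$d'=\Tr N$. These equalities use only core axioms, so they hold under every
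$\sem{\cdot}_G$ by Lemma~\ref{lem:sound}. By Proposition~\ref{prop:semantics},
the inclusion $\sem d_G\subseteq\sem{d'}_G$ is therefore equivalent
to~\eqref{eq:inclusion}, whatever $G$ is.

In particular, (1) is equivalent to~\eqref{eq:inclusion}, which implies (2) by
Proposition~\ref{prop:complete}. Clearly (2) implies (3). Finally, (3) and
Lemma~\ref{lem:sound} give $\sem d_G\subseteq\sem{d'}_G$ for the free group
$G$ on $\Sigma$. Hence~\eqref{eq:inclusion} holds, and so does (1).
\end{proof}

\section{Discussion}\label{sec:discussion}

We have derived every valid inclusion between automata-diagrams in the form
$\Tr M\leq\Tr D\leq\Tr N$, where the first step uses a left adjoint and the
second a right adjoint. We now say where the ingredients come from.

The closest work is the original proof~\cite{PZ23}, which is the only other
proof of the theorem that we know. It contains the encoding of matrices, a
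trace form like that of Proposition~\ref{prop:form} (Lemma~4.11 there), and
the adjoints of Boolean matrices (Lemmas~5.14 and~5.15). Its Lemma~5.18 uses
these adjoints to prove an equality between two starred diagrams, and is the
model for our Lemma~\ref{lem:simulation}. Stating that lemma for traces, with
an inequality as its hypothesis, lets it do the work of four other parts of
the original: global distributivity (Theorem~5.5), the reductions to
equalities and to a single input and output (Propositions~5.2 and~5.3,
Corollary~5.6), the star representation and its sliding law (Proposition~4.7,
Lemma~5.17), and co-determinisation and minimisation (Section~5.4).

The automata theory that we use is classical. The automaton in
Proposition~\ref{prop:form} has one state for each occurrence of a letter, as
in Glushkov's construction~\cite{Glu61}. The equation
$\overline UM=D\overline U$ is Kozen's algebraic form of the subset
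construction~\cite{Koz94}. The relations $U$ and $V$ are a backward and a
forward simulation, and Lynch and Vaandrager~\cite{LV95} give a systematic
account of the completeness of such pairs for trace inclusion. For
equivalence, Bloom and \'Esik~\cite{BE93} connect automata by chains of matrix
simulations, and \'Esik and Maletti~\cite{EM10} do so with a single
intermediate automaton.

Lemma~\ref{lem:simulation} is an ordered form of the uniformity principle for
traces~\cite{Ste00,Has04}. Rules of this kind are postulated in the Kleene
bicategories of Bonchi, Di Giorgio and Di Lavore~\cite{BDD25}. They are also
postulated in the transducer calculus of Carette et al.~\cite{CVDLM25}, whose
completeness proof again goes through minimisation. Antoine, Piedeleu, Silva
and Zanasi~\cite{APSZ25} give a finitary diagrammatic calculus that is
complete for simulation, a finer preorder than language inclusion. Outside
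automata theory, the calculation~\eqref{eq:idea} is the order-theoretic case
of the functoriality of traces along morphisms with adjoints; see, for
example,~\cite{BZN13}.

Our argument concerns automata-diagrams only. It does not address the
axiomatisation of diagrams that contain white nodes, which is left open
in~\cite{PZ23}. For that question the failure of (E9) matters: one must either
weaken the axiom to $\top\leq\top\poi a$ or adopt a model that validates it,
such as the subsets of the free group.

\end{document}
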